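\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\NB}{\overline{\mathbb{N}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Nsucc}{\mathcal{N}_{\mathrm{succ}}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\LIM}{\mathsf{LIM}}
\newcommand{\width}{\mathrm{wd}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\oP}{{\overline{P}}}

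\title{Solving Muller Games in the Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gale-Stewart games over the alphabet $\NN$ whose winner depends on which numbers occur infinitely often.
They are specified by deterministic $\NN$-MSO-automata with a Muller condition, that is, a monadic second-order property of the set of limit points of the run.
We show that if this property is a Boolean combination of monotone ones, then the winner can be computed and a computable winning strategy can be constructed.
This yields a logic for the Baire space that is closed under Boolean operations, defines $\Pi_4$-complete sets, and has a solvable Church problem, answering two questions of Br\"utsch and Thomas.
The logic is maximal: adding any MSO-definable Muller condition that is not such a Boolean combination makes the winner undecidable.
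\end{abstract}

\noindent\textbf{Keywords:} infinite games, Muller games, automata over infinite alphabets, monadic second-order logic, Church's synthesis problem, Borel hierarchy

\section{Introduction}

The winning conditions in the theorem of B\"uchi and Landweber~\cite{BL69} are Muller conditions: the winner of a play is read off from the set of states that occur infinitely often.
For finite automata such conditions can be traded for parity conditions, and most of the algorithmic theory of infinite-state games has been developed in the parity format.
In particular, Br\"utsch and Thomas~\cite{BT22} solved games in the Baire space $\NN^\omega$ that are defined by deterministic parity $\NN$-MSO-automata.
These automata store one natural number and update it by formulas of monadic second-order logic (MSO-logic).

Over an infinite state space, however, the two formats are far apart.
A parity condition observes finitely many colors and stays within the Boolean closure of the Borel class $\Pi_2$.
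It cannot even say that some number occurs infinitely often.
Br\"utsch and Thomas asked whether their result can be extended to acceptance conditions of higher Borel level.
Since their automata are not closed under intersection, they also asked for a logic over the Baire space for which Church's synthesis problem~\cite{Chu63} can be solved.

We answer both questions by returning to Muller conditions.
The configurations that recur in a run now form a possibly infinite set, and a Muller condition is an MSO-property of this set.
We determine exactly which of these conditions can be admitted in a logic for synthesis: they are the Boolean combinations of monotone conditions.
For these we compute the winner and a winning strategy, although the games reach the fourth level of the Borel hierarchy.
Every other MSO-definable Muller condition causes undecidability when it is added to the logic.

The first effectively solvable game on the third Borel level is due to Cachat, Duparc, and Thomas~\cite{CDT02}, who treated the condition that some vertex of a pushdown graph recurs.
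It was combined with regular conditions in~\cite{BSW03,Gim04}, and the visibly pushdown games of~\cite{LMS04} also lie in the Boolean closure of $\Sigma_3$.
Serre~\cite{Ser06} reached all finite levels by chains of pushdown automata, each reading the limit stack of the previous one; the associated language classes are not closed under union or intersection~\cite{Fin05}.
These results allow arbitrary stack alphabets, which ours do not, but their conditions do not refer to the shape of an infinite set of recurring configurations.
Muller conditions with infinitely many colors were studied in~\cite{GW06,GK07} with regard to the memory of strategies.
For deterministic automata with several registers over $(\NN,\le)$, Church's problem is undecidable~\cite{EFK21}.

Section~2 introduces the automata and the logic, and Section~3 contains the two main theorems and their proofs.
For background on automata, semigroups, and MSO-logic over infinite words we refer to~\cite{PP04,Tho97}.

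\section{Behavior}

\subsection{Muller $\NN$-MSO-automata}

Let $\Nsucc$ be the successor structure of the natural numbers.
A deterministic $\NN$-MSO-automaton~\cite{BT22} has a finite set $Q$ of states, an initial state $q_0$, and MSO-formulas $\varphi_{pq}(x,z,y)$ for $p,q\in Q$.
For each configuration $(p,i)\in Q\times\NN$ and each input $m\in\NN$ there must be exactly one $(q,j)$ with $\Nsucc\models\varphi_{pq}[i,m,j]$, and this is the next configuration.
Thus every $\alpha\in\NN^\omega$ induces a unique run from $(q_0,0)$.

Let $\NB=\NN\cup\{\infty\}$.
For an infinite sequence $\rho$ over $Q\times\NN$, let $\Lim(\rho)\subseteq Q\times\NB$ be its set of \emph{limit points}.
It contains $(q,i)$ if $(q,i)$ occurs infinitely often in $\rho$, and it contains $(q,\infty)$ if $q$ occurs in $\rho$ together with arbitrarily large numbers.

\begin{definition}
A \emph{Muller condition} over $Q$ is a family $\CF$ of subsets of $Q\times\NB$ that is defined by an MSO-sentence over $(\NB,<)$ with one unary predicate for each $q\in Q$.
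A \emph{Muller $\NN$-MSO-automaton} $\CA$ is a deterministic $\NN$-MSO-automaton together with a Muller condition $\CF$.
Its language $L_\CA$ consists of the sequences whose run $\rho$ satisfies $\Lim(\rho)\in\CF$.
\end{definition}

We identify a set $Z\subseteq Q\times\NN$ with the $\omega$-word $Z(0)Z(1)\ldots$ over $\Sigma=2^Q$, where $Z(i)=\{q\mid (q,i)\in Z\}$.
Words of equal length are compared by letterwise inclusion.
The definability of $\CF$ just means that for each $U\subseteq Q$ the \emph{section}
\[
\CF_U=\{Z\subseteq Q\times\NN \mid Z\cup(U\times\{\infty\})\in\CF\}
\]
is a regular $\omega$-language.

\begin{definition}
An \emph{alternating chain} of $\CF$ is a sequence $X_1\subseteq\dots\subseteq X_j$ such that $X_i\in\CF$ iff $i$ is even.
The condition $\CF$, and any automaton using it, has \emph{finite alternation} if the lengths of these chains are bounded.
In this case the \emph{rank} $r(X)$ is the maximal length of an alternating chain of subsets of $X$.
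\end{definition}

The rank is monotone in $X$.
Moreover, $X\in\CF$ iff $r(X)$ is even, since otherwise a longest chain could be extended by $X$.

\subsection{Some properties}

Call a formula \emph{positive} if the additional unary predicates occur only under an even number of negations.
Bound set variables are not restricted.

\begin{proposition}\label{positive}
A Muller condition has finite alternation iff it is definable by a Boolean combination of positive sentences. In this case such a definition, and a bound on the rank, can be computed.
\end{proposition}
\begin{proof}
Along a chain, a positive sentence changes its truth value at most once.
Conversely, for each $j$ the existence of an alternating chain of length $j$ inside $X$ is a positive statement about $X$.
A bound on $j$ is found by testing $j=1,2,\ldots$ with B\"uchi's decision procedure.
\end{proof}

A state $q$ occurs infinitely often in $\rho$ iff $\Lim(\rho)$ meets $\{q\}\times\NB$.
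So the parity automata of~\cite{BT22} are Muller automata of finite alternation.
Further examples come from the automaton that stores its last input.
The conditions ``some number occurs infinitely often'', ``every number occurs infinitely often'', and ``infinitely many numbers occur infinitely often'' are all positive.

\begin{proposition}\label{borel}
The languages of Muller $\NN$-MSO-automata lie in the Boolean closure of $\Pi_4$. The last example above is $\Pi_4$-complete.
\end{proposition}
\begin{proof}
Membership of a given point in $\Lim(\rho)$ is a $\Pi_2$-property of the input.
So open sets of $\omega$-words over $\Sigma$ pull back to $\Sigma_3$-sets, and $\Pi_2$-sets pull back to $\Pi_4$-sets.
Regular $\omega$-languages are Boolean combinations of $\Pi_2$-sets.

The set of matrices $x\in 2^{\NN\times\NN}$ in which infinitely many rows contain infinitely many ones is $\Pi_4$-complete (see~\cite[Section~23.A]{Kec95}).
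To reduce it to the example, run through the pairs $(m,n)$ and output $2m$ if $x(m,n)=1$, and a fresh odd number otherwise.
\end{proof}

\subsection{A logic for the Baire space}

A \emph{selector} $\psi$ is an MSO-sentence about nonempty finite words $m_0\ldots m_t$ over $\NN$.
It may use the order of positions and, for each MSO-formula $\theta(x,y)$, a unary predicate that holds at position $s$ iff $\Nsucc\models\theta[m_{s-1},m_s]$, where $m_{-1}=0$.
In $\alpha\in\NN^\omega$, it selects the subsequence of those $\alpha(t)$ for which $\alpha(0)\ldots\alpha(t)\models\psi$.
Let $\Lim_\psi\subseteq\NB$ be the set of limit points of this subsequence.

\begin{definition}
A \emph{limit formula} is an MSO-formula over $(\NB,<)$ with the unary predicates $\Lim_\psi$.
The logic $\LIM$ consists of the Boolean combinations of positive limit sentences.

For a Muller condition $\CF$ over $Q$, the logic $\LIM[\CF]$ also allows, within these Boolean combinations, the sentences
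``$\{(q,x)\mid \chi_q(x)\}\in\CF$'', where the $\chi_q(x)$ are positive limit formulas with the single free variable $x$.
\end{definition}

The three examples above are $\LIM$-definable.
So is the statement that for infinitely many $x$, the number $x$ recurs at even positions and $x+1$ recurs at odd positions.
The sentence $\exists x\,\Lim_\psi(x)$ says that infinitely many prefixes satisfy $\psi$.
By McNaughton's theorem, $\LIM$ therefore contains full MSO-logic over the positions of $\alpha$, with the predicates allowed in selectors.
In contrast, the conditions ``the least recurring number is even'' and ``every number recurring at even positions recurs at odd positions'' have infinite alternation.

\begin{proposition}\label{translation}
Every $\LIM$-sentence can be translated into an equivalent Muller $\NN$-MSO-automaton of finite alternation.
\end{proposition}
\begin{proof}
The automaton stores the last input, and its control state runs a deterministic finite automaton for each selector in the sentence.
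Then $\Lim_\psi$ is the set of those $x$ such that $(q,x)\in\Lim(\rho)$ for some state $q$ that accepts for $\psi$.
Substituting this description preserves positivity, so Proposition~\ref{positive} applies.
\end{proof}

\subsection{Infinite games and the synthesis problem}

In the game $\Gamma(L)$ for $L\subseteq\NN^\omega$, Players I and II take turns in naming numbers, with I beginning.
Player~II wins if the resulting sequence is in $L$.
The synthesis problem asks to compute, from a description of $L$, the winner and a winning strategy.
We present strategies as programs that map the history of a play to the next move.

\begin{remark}
The $\NN$-MSO-transducers of~\cite{BT22}, whose output is an MSO-definable function of the configuration, are too weak for our games.
Player~II can clearly name every number infinitely often.
A transducer with constant input, however, either becomes periodic or has a memory content that tends to infinity.
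By pumping, each MSO-definable function $f$ admits a constant $c$ such that always $f(i)\le c$ or $|f(i)-i|\le c$.
So in both cases only finitely many numbers are produced infinitely often.
\end{remark}

\section{Synthesis}

\subsection{Main results and proof strategy}

\begin{theorem}\label{main}
Given a Muller $\NN$-MSO-automaton $\CA$ of finite alternation, one can compute the winner of $\Gamma(L_\CA)$ and a program for a winning strategy.
\end{theorem}

\begin{theorem}\label{dichotomy}
Let $\CF$ be a Muller condition.
\begin{enumerate}[label=(\alph*)]
\item If $\CF$ has finite alternation, then $\LIM[\CF]$ is effectively equivalent to $\LIM$, and its synthesis problem is solvable.
\item Otherwise it is undecidable who wins the game defined by a given $\LIM[\CF]$-sentence.
\end{enumerate}
It is decidable which of the two cases holds.
\end{theorem}

Consider any set of limit sentences that contains $\LIM$ and is closed under Boolean operations and under substitution of positive formulas for the predicates $\Lim_\psi$.
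Theorem~\ref{dichotomy} says that if the winner is decidable for this set, then it is no more expressive than $\LIM$.
Part~(a) follows at once from Theorem~\ref{main} and Propositions~\ref{positive} and~\ref{translation}.

To prove Theorem~\ref{main}, we first pass to a one-counter game graph.
We then show, by induction on a measure of size at infinity, that enough of its winning subgraphs are MSO-definable.
The induction step concerns ``prime'' subgraphs, in which no player can win inside an essentially smaller part.

On a prime subgraph we replace the Muller game by a game in which the players shrink the subgraph in turn, for infinitely many rounds.
For finite graphs, a finite game of this kind was extracted from the algorithms of McNaughton~\cite{McN93} and Zielonka~\cite{Zie98} by Grinshpun, Phalitnonkiat, Rubin, and Tarfulea~\cite{GPRT14}.
In our setting a position is an $\omega$-word, and the players may rewrite it anywhere and in any order.

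The central step is to show that, under finite alternation, this rewriting can be done on a stack.
We cut the word into nested blocks and postpone each change until it alters a certain monotone invariant of every block that contains it.
A block can then change only boundedly often, so its possible futures are described by a finite type.
What remains is a pushdown game over these types.

The rest of Theorem~\ref{dichotomy} is proved in Sections~\ref{sweeps} and~\ref{simulation}.
A Ramsey argument shows that every condition of infinite alternation can compare the positions of two pointers, and this lets the players simulate a counter machine.

\subsection{Some preliminaries}

\subsubsection{MSO-logic}

We call a subset of $Q\times\NN$ \emph{regular} if it is ultimately periodic as an $\omega$-word.
By B\"uchi's theorem, MSO-statements with regular parameters are decidable.
If such a statement asserts the existence of a set and is true, then a regular witness can be computed.
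In particular, sets defined from regular parameters are effectively regular.

A morphism $h$ from $\Sigma^+$ to a finite semigroup \emph{saturates} $L\subseteq\Sigma^\omega$ if membership of $u_0u_1\ldots$ in $L$ depends only on the sequence $h(u_0),h(u_1),\ldots$.
For finitely many regular $\omega$-languages a common saturating morphism can be computed.

\subsubsection{Games over graphs}

We write $P$ for a player and $\oP$ for the opponent.
Consider a game graph with a winning condition that does not depend on finite prefixes.
An \emph{arena} is a set $H$ of vertices each of which has a successor in $H$.
In the game on $H$, both players must stay in $H$.

For arenas $T\subseteq H$ we write $T\le_P H$ if no edge leads from a $\oP$-vertex of $T$ to $H\setminus T$.
So $P$ can restrict the game on $H$ to $T$.
If in addition $T$ is nonempty and $P$ wins the game on $T$ from every vertex, then $T$ is a \emph{dominion} of $P$ in $H$.
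The following facts are immediate from the definitions.
\begin{enumerate}[label=(R\arabic*)]
\item The relation $\le_P$ is transitive. If $T\le_P H$, then dominions of $P$ in $T$ are dominions of $P$ in $H$, and $T\le_P S$ holds for each arena $S$ between $T$ and $H$.
\item If $T\le_P H$ and $S\le_\oP H$, then $T\cap S\le_P S$ and $T\cap S\le_\oP T$.
\item If $T$ is a dominion of $P$ in $H$ and $S\le_\oP H$, then $T\cap S$ is empty or a dominion of $P$ in $S$.
\end{enumerate}

\subsubsection{Pushdown games}

We use pushdown games without dead ends in which each rule pushes one symbol, pops one symbol, or keeps the stack.
The bottom symbol is never popped.
The games in the next lemma are special cases of those in~\cite{LMS04,Ser06}.
We recall the argument, which goes back to Walukiewicz~\cite{Wal01}, since we need the strategies.

\begin{lemma}\label{pushdown}
Suppose that II wins a play of a pushdown game iff the stack converges to an infinite word in a given regular $\omega$-language.
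Then the winner and a program for a winning strategy can be computed.
\end{lemma}
\begin{proof}
Run a deterministic parity automaton, with colors $\ge2$, along the stack and store its states in the stack symbols.
Define a finite parity game with positions $(p,a,C)$, where $p$ is a control state, $a$ is a stack symbol, and $C$ is a set of states, initially empty.
The owner of $p$ picks a rule.
A rule that keeps the stack just changes $p$.
A pop to state $q$ ends the play, and II wins iff $q\in C$.
After a rule that pushes $b$ and enters $q$, Player~II names a set $C'$.
Player~I then either \emph{follows} to $(q,b,C')$, which produces the color of $b$, or \emph{skips} to some $(q',a,C)$ with $q'\in C'$.
All moves other than following have color~$1$.

The winner of this game has a memoryless winning strategy.
In the pushdown game the winner attaches a set to each pushed symbol and picks rules by that strategy.
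Player~II attaches the set she would name.
Player~I attaches the set of those $q'$ to which he would never skip, whatever set is named; when this very set is named, he follows.
In both cases, if the symbol is later popped with resulting state $q'$, then a skip to $q'$ is consistent with the strategy.
So each play induces an infinite play of the finite game that is consistent with the strategy and follows exactly the pushes that are never undone.
The two plays have the same winner.
\end{proof}

\subsection{Building a one-counter game graph}

A \emph{strip} is a game graph without dead ends on a vertex set $Q\times\NN$ such that the owner of $(q,i)$ depends only on $q$, the edge relation is MSO-definable, and each edge changes the \emph{level} $i$ by at most one.
It comes with a Muller condition $\CF$ of finite alternation, and II wins a play $\rho$ iff $\Lim(\rho)\in\CF$.

\begin{theorem}\label{strips}
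The two winning regions of a strip are regular and partition its vertex set.
They can be computed, together with programs for winning strategies.
\end{theorem}

Let us first derive Theorem~\ref{main}.
As in~\cite{BT22}, we dissolve transitions into small steps.
The relations $E_{pq}$ defined by $\exists z\,\varphi_{pq}(x,z,y)$ are recognized by finite automata in unary notation.
Hence there is a congruence of finite index on $(\NN,+)$, with $\{0\}$ as a class, such that $(i,j)\in E_{pq}$ depends only on the sign of $j-i$ and the classes of $i$, $j$, and $|i-j|$.

The strip has two \emph{main} states $p_\I,p_\II$ for each state $p$ of $\CA$.
At $(p_P,i)$, Player $P$ chooses a state $q$ and a direction, and walks in that direction through auxiliary vertices of his own.
The auxiliary state records $p$, $q$, the direction, and the classes of $i$ and of the distance covered.
At level $j$ he may exit to $(q_\oP,j)$ if $(i,j)\in E_{pq}$.
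Each auxiliary vertex also has a loop.

If a play has limit points with main states, then it is judged by applying the condition of $\CA$ to their projection.
Otherwise some player stays in his auxiliary vertices forever, and he loses.
By Proposition~\ref{positive} this condition has finite alternation.

A winning strategy from $((q_0)_\I,0)$ gives one in $\Gamma(L_\CA)$.
The winner simulates each number of the opponent by the corresponding walk.
His own walks terminate, and he answers with the least number that causes the transition he has walked.
This proves Theorem~\ref{main} from Theorem~\ref{strips}.

\subsection{Removing small dominions}\label{removing}

From now until the end of Section~\ref{completing} we fix a strip with state set $Q$, condition $\CF$, and rank function $r$.
For an arena $H$, let $U(H)$ be the set of states that occur in infinitely many letters $H(i)$, and put
\[
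\width(H)=\liminf_{i\to\infty}|H(i)|,\qquad \deg(H)=\width(H)+|U(H)|.
\]
Both summands are monotone in $H$.
The degree is at most $2|Q|$, and it is $0$ exactly for finite arenas.
We shall use several times that if $H\neq\emptyset$ and $\width(H)=0$, then the part of $H$ below a suitable empty level is a finite nonempty arena $H'$ with $H'\le_\I H$ and $H'\le_\II H$.

The following statement is proved by induction on $n$.

\begin{proposition}\label{core}
For each $n$ one can construct MSO-definitions of families $\CD^n_\I,\CD^n_\II$ of nonempty arenas of degree $\le n$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item From a regular $T\in\CD^n_P$ one can compute a program by which $P$ wins the game on $T$ from every vertex.
\item For each nonempty regular arena $H$ of degree $\le n$ there are $P$ and $T\in\CD^n_P$ with $T\le_P H$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $n=0$]
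Say that even ranks favor II and odd ranks favor I.
Let $\CD^0_P$ consist of the finite nonempty arenas $T$ such that $r(T)$ favors $P$ and $P$ wins on $T$ from every vertex.
Games on finite arenas are ordinary Muller games.
They are determined with computable finite-memory strategies~\cite{BL69}, which gives~(a).

Suppose that $P$ wins from some vertex of a finite arena $H$.
Fix a finite-memory winning strategy, and take a bottom strongly connected component of the graph of reachable pairs of a vertex and a memory state.
Its projection $T$ is a dominion of $P$ in $H$.
It is also the set of limit points of a play won by $P$, so $T\in\CD^0_P$.
This gives~(b).

It also shows that a finite nonempty arena $T$ whose rank favors $P$ belongs to $\CD^0_P$ iff there is no $T'\le_\oP T$ in $\CD^0_\oP$.
Any such $T'$ has smaller rank than $T$.
Since the rank is bounded, we obtain MSO-definitions by induction on the rank.
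\end{proof}

Now assume Proposition~\ref{core} for $n$.
Call a dominion \emph{small} if it is regular and has degree $\le n$.
For regular arenas $H$ we have
\begin{equation}\label{small}
P \text{ has a small dominion in } H \quad\text{iff}\quad T\le_P H \text{ for some } T\in\CD^n_P. \tag{$\ast$}
\end{equation}
From right to left, take a regular witness $T$ and use~(a).
From left to right, apply~(b) to the small dominion; by~(a), the player obtained cannot be $\oP$.

The next lemma provides an attractor that also absorbs small dominions.

\begin{lemma}\label{force}
Given $P$, a regular arena $H$, and a regular set $K\subseteq H$, one can compute
\begin{itemize}
\item a regular arena $R=\Rem_P(H,K)$ with $R\le_\oP H$ and $R\cap K=\emptyset$, in which $P$ has no small dominion, and
\item a program for $P$ on $H$ under which every play from $H\setminus R$ reaches $K$ or is won by $P$.
\end{itemize}
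\end{lemma}
When $P$ uses this program, we say that he \emph{forces $K$ in $H$}.

\begin{proof}
Consider the following rules for enlarging a set $A\subseteq H$.
\begin{enumerate}[label=(\roman*)]
\item Add a $P$-vertex of $H$ that has a successor in $A$.
\item Add a $\oP$-vertex of $H$ all of whose successors in $H$ lie in $A$.
\item Add a set $T\subseteq H$ from $\CD^n_P$ if all successors in $H$ of its $\oP$-vertices lie in $T\cup A$.
\end{enumerate}
If $A$ is closed under (i) and (ii), then $H\setminus A\le_\oP H$.
If it is also closed under~(iii), then by~\eqref{small} Player $P$ has no small dominion in $H\setminus A$.

The \emph{finitary closure} of a set is its closure under (i), (ii), and the instances of (iii) with finite $T$.
It is MSO-definable from the set.
Let $A_0$ be the finitary closure of $K$.
As long as $A_j$ is not closed under~(iii), compute a regular $T_j$ that witnesses this, and let $A_{j+1}$ be the finitary closure of $A_j\cup T_j$.

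We claim that $S=T_j\setminus A_j$ meets almost all levels.
The premise of~(iii) and closure of $A_j$ under (i) and~(ii) give $S\le_\oP T_j$ and $S\le_P H\setminus A_j$.
So $S$ is a dominion of $P$ in $H\setminus A_j$.
If $\width(S)=0$, then $S$ contains a finite dominion of $P$.
Applying~\eqref{small} to that dominion yields a finite $T\in\CD^n_P$ with $T\le_P H\setminus A_j$, although $A_j$ is a finitary closure.
This proves the claim.
The sets $T_j\setminus A_j$ are pairwise disjoint, so the process stops after at most $|Q|$ steps.
Let $R$ be the complement in $H$ of the last $A_j$.

Each finitary rule involves only finitely many vertices.
Hence each finitary closure is exhausted by a computable sequence of rule applications of length at most $\omega$.
Concatenate these sequences and the applications that add the sets $T_j$.
The \emph{stage} of a vertex is the first application that adds it, and the vertices of $K$ have the least stage.
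Stages are well-ordered, and they can be computed because the $A_j$ are regular.

At a vertex added by~(i), Player $P$ moves to a smaller stage.
At a stage that adds a set $T$, he follows the program for $T$ from Proposition~\ref{core}(a), started when this stage was entered.
Until $K$ is reached, the stage never increases, and it can stay constant only inside such a set $T$.
So a play that avoids $K$ eventually follows a winning strategy on some $T$.
\end{proof}

\begin{definition}
A nonempty arena $H$ is \emph{prime} if there are no $P$ and $T\in\CD^n_P$ with $T\le_P H$.
\end{definition}

Primality is MSO-definable.
A nonempty regular arena is prime iff neither player has a small dominion in it.
In that case its degree exceeds $n$, and its width is positive.

Fix a regular prime arena $H_0$ of degree $n+1$, and let $U=U(H_0)$.
Call a level $i$ \emph{narrow} if $|H_0(i)|=\width(H_0)$.
There are infinitely many narrow levels.

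\begin{lemma}\label{prime}
Let $H$, $R$, $T$ be regular prime arenas contained in $H_0$.
\begin{enumerate}[label=(\alph*)]
\item We have $U(H)=U$, and $H(i)=H_0(i)$ for almost all narrow levels $i$. In particular, $R\cap T\neq\emptyset$.
\item If $T\le_P H$ and $R\le_\oP H$, then $R\cap T$ is prime.
\item Each $\Rem_P(H,K)$ is empty or prime. It is empty if $K$ is a prime arena, or if $K=\{(q,j)\in H\mid j\ge k\}$ with $q\in U$ and $k\in\NN$.
\item Let $R\le_P H$. Take finitely many disjoint intervals of levels, one of which may be infinite, such that $R$ and $H$ agree at their end points. Let $H'$ agree with $H$ on these intervals and with $R$ elsewhere. Then $R\le_P H'\le_P H$, and $H'$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\deg(H)>n$, both summands of the degree are the same for $H$ as for $H_0$.
So $|H(i)|\ge\width(H_0)\ge1$ for almost all $i$.

(b) The intersection is nonempty by~(a).
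By (R1) and (R2), a small dominion of $P$ in it would be one in $R$, and a small dominion of $\oP$ would be one in $T$.

(c) Player $P$ has no small dominion in the remainder, and one of $\oP$ would be a dominion in $H$.
By~(a), no regular prime arena inside $H$ avoids either of the two kinds of sets $K$.

(d) A vertex of $H'\setminus R$ lies in the interior of one of the intervals, so all its successors in $H$ belong to $H'$.
Together with $R\le_P H$ this gives $R\le_P H'\le_P H$.
Hence $P$ has no small dominion in $H'$.
Suppose that $D$ is a small dominion of $\oP$ in $H'$.
By (R3) and the primality of $R$, it is disjoint from $R$.
Then the first observation shows $D\le_\oP H$, contradicting the primality of $H$.
\end{proof}

\subsection{Passing to a game of restrictions}

The \emph{restriction game} starts in $H_0$.
The players move in turn, with I beginning.
If it is the turn of $P$ at $H_k$, he chooses a regular prime arena $H_{k+1}\le_P H_k$, possibly $H_k$ itself.
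Player~II wins iff $\bigcap_k H_k\in\CF_U$.

\begin{proposition}\label{fromrestriction}
A program by which $P$ wins the restriction game can be transformed into a program by which $P$ wins the game on $H_0$ from every vertex.
\end{proposition}
\begin{proof}
The idea is that $P$ conjectures restrictions which the opponent will obey forever, and backtracks when a conjecture is refuted.
Let $\sigma$ be the given strategy.
We define a recursive procedure $\Run(\pi)$ for finite plays $\pi=H_0\ldots H_k$ consistent with $\sigma$.
It is called only when the current vertex is in $H_k$.
Player $P$ starts with $\Run(H_0)$.

If it is the turn of $P$ after $\pi$, let $T=\sigma(\pi)$.
The procedure forces $T$ in $H_k$ and then calls $\Run(\pi T)$.
By Lemma~\ref{prime}(c), forcing $T$ is possible from every vertex of $H_k$.

If it is the turn of $\oP$, the procedure goes through a finite list of targets.
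First come the sets $\{(q,j)\in H_k\mid j\ge k\}$ for $q\in U$.
They are followed by the singletons $\{v\}\subseteq H_k$ of level at most $k$, in order of increasing level.
For each target $K$, with $R=\Rem_P(H_k,K)$, it does the following.
\begin{enumerate}
\item If the current vertex is in $R$, it calls $\Run(\pi R)$. It \emph{aborts} this call, with all calls nested in it, as soon as the play leaves $R$.
\item Then it forces $K$ in $H_k$.
\end{enumerate}
After the last target it calls $\Run(\pi H_k)$.
By Lemma~\ref{prime}(c), step~1 applies only to singletons, and $R$ is then a legal move of $\oP$.

We check that this defines a strategy.
Suppose that the play leaves the arena $H_k$ of the innermost call.
This must be a move of $\oP$.
Let $H_i$ be the first arena in $\pi$ that does not contain the new vertex.
Then $H_i\le_P H_{i-1}$ fails, so $H_i$ was introduced in step~1.
That call is aborted, and its caller resumes with step~2 at a vertex of $H_{i-1}\setminus H_i$, as required.
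Also, since $U\neq\emptyset$, the recursion can pass a large depth only after the play has visited a high level.
So only finitely many calls are made between two moves.

Consider a resulting play $\rho$.
If some forcing phase lasts forever, then $P$ wins by Lemma~\ref{force}.
Otherwise each call that is never aborted makes a last direct subcall, which is never aborted either.
These \emph{permanent} calls define an infinite play $H_0H_1\ldots$ consistent with $\sigma$, and their starting times tend to infinity.
It suffices to show that
\[
\Lim(\rho)=\bigcap_k H_k\ \cup\ (U\times\{\infty\}).
\]
The inclusion from left to right holds because $\rho$ eventually stays in each $H_k$.
Each permanent call at a turn of $\oP$ visits all targets of the first kind, so $U\times\{\infty\}\subseteq\Lim(\rho)$.

Finally, let $v\in\bigcap_k H_k$.
A permanent call at a turn of $\oP$, with $k$ at least the level of $v$, visits $v$ unless its permanent subcall is made for a target $\{v'\}$ whose level is at most that of $v$.
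In that case $v'\in H_k\setminus H_{k+1}$.
This happens at most once for each of the finitely many $v'$.
So $v$ is visited infinitely often.
\end{proof}

\subsection{Organizing the restrictions on a stack}

We now use finite alternation a second time.
For each $j$ up to the maximal rank and each $U'\subseteq Q$, the language $\{Z\mid r(Z\cup (U'\times\{\infty\}))\ge j\}$ is regular and closed under supersets.
Take a nondeterministic B\"uchi automaton for it, and allow each transition on a letter also on all larger letters.
This does not change the language.

For $u\in\Sigma^+$, let $\tau(u)$ consist of the first and the last letter of $u$ and, for each of these automata, two sets of pairs of states: those connected by a run on $u$, and those connected by a run on $u$ through an accepting state.
Then $\tau$ is a morphism into a finite semigroup, and it saturates all sections of $\CF$.
It is also \emph{monotone}: if $u'\subseteq u$, then $\tau(u')\le\tau(u)$ under componentwise inclusion.

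\begin{definition}
A \emph{block} is a word in $\Sigma^+$ with a binary bracketing.
That is, every word in $\Sigma^+$ is an \emph{atomic} block, and if $b$ and $c$ are blocks, then so is $b\cdot c$.
The \emph{nodes} of a block are the intervals occupied by the blocks from which it is built, including the whole block.

Let $b,b'$ have the same nodes and have words $u\supsetneq u'$.
We write $b\to b'$ if, on every node on which $u$ and $u'$ differ, their $\tau$-values differ.
\end{definition}

Fix a regular factorization $H_0=u_0u_1u_2\ldots$ in which $u_1,u_2,\ldots$ all begin at narrow levels.
A position of the \emph{block game} is a list of blocks whose words together have the length of some prefix $u_0\ldots u_i$.
These words, followed by $u_{i+1}u_{i+2}\ldots$, form the \emph{current arena} $H$, which is always regular and prime.
Initially the list consists of the atomic block $u_0$.
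The players move in turn, with I beginning.
A move of $P$ has two steps.
\begin{enumerate}
\item He appends a positive finite number of the next factors $u_i$, as atomic blocks. Let $b_1,\ldots,b_m$ be the resulting list.
\item He may stop here. Otherwise he chooses $i\le m$ and blocks $b'_i,\ldots,b'_m$ such that $b_i\to b'_i$, and $b_j\to b'_j$ or $b_j=b_j'$ for each $j>i$. The new list is
\[
b_1,\ \ldots,\ b_{i-1},\ b'_i,\ \ b'_{i+1}\cdot(b'_{i+2}\cdot(\cdots b'_m)),
\]
where the last entry is absent if $i=m$. The new arena $H'$ must be prime and satisfy $H'\le_P H$.
\end{enumerate}
Again, II wins iff the intersection of all arenas of the play is in $\CF_U$.

The first changed block is not merged with the later ones.
For this reason \emph{every entry of the list eventually stabilizes}.
Indeed, once the first $i-1$ entries are stable, the $i$-th entry exists after one more move and is never merged again.
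Its word can then decrease only finitely often.

\begin{proposition}\label{fromblock}
A program by which $P$ wins the block game can be transformed into a program by which $P$ wins the restriction game.
\end{proposition}
\begin{proof}
Player $P$ simulates a play of the block game.
He maintains $S\le_\oP H$, where $S$ is the arena of the restriction game and $H$ that of the block game.

At his own turn, let $T\le_P H$ be the arena chosen by his strategy in the block game.
He plays $S\cap T$.
By (R2) and Lemma~\ref{prime}(b), this is legal and keeps the invariant.

Suppose that $\oP$ plays $R\le_\oP S$, so that $R\le_\oP H$.
In the block game, let $\oP$ append factors until the list ends just below a level $\ell$ with $R(\ell)=H(\ell)$.
This is possible by Lemma~\ref{prime}(a).
Call a node of a block in the list \emph{quiet} if $R$ and $H$ have the same $\tau$-value on it.
They then agree at its end points.
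Let $H'$ agree with $H$ on all maximal quiet nodes and on $[\ell,\infty)$, and with $R$ elsewhere.
By Lemma~\ref{prime}(d), $H'$ is prime and $R\le_\oP H'\le_\oP H$.

On a node contained in a quiet node, $H'$ equals $H$.
Any other node is not quiet, and on it $H'$ has the same $\tau$-value as $R$, because $\tau$ is a morphism.
So each block $b$ either is unchanged or becomes a block $b'$ with $b\to b'$.
Hence $H'$ is the result of a legal move of $\oP$, which $P$ enters into the simulation.
Note that $H'$ and $R$ have the same $\tau$-value on every entry of the list.

The stable entries partition $\NN$ into finite intervals.
On each of them, the arenas of both games are eventually constant, and by the last remark they have the same $\tau$-value.
Since $\tau$ saturates $\CF_U$, the two plays have the same winner.
\end{proof}

\subsection{Completing the induction}\label{completing}

For each $P$, the pairs $(H,H')$ such that $H'\le_P H$ and $H'$ is prime form a regular $\omega$-language over $\Sigma\times\Sigma$.
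Let $\gamma$ be a morphism that saturates both languages.
Neither $\gamma$ nor $\tau$ depends on $H_0$.
Define the \emph{type} of a block $b$ with word $u$ by
\[
\tp(b)=\bigl(\tau(u),\ \gamma(u,u),\ \{(\gamma(u,u'),\tp(b'))\mid b\to b',\ \text{$b'$ has the word $u'$}\}\bigr).
\]
(Describing a block by the set of its possible effects is familiar from games with lookahead~\cite{HKT12}.)
If $b\to b'$, then $\tau(u')<\tau(u)$.
So the recursion is well-founded, and its depth is bounded by the height of a fixed finite order.
Induction on $\tau(u)$ gives three facts.
\begin{itemize}
\item All types lie in a computable finite set.
\item For each type, the atomic blocks of that type form an effectively MSO-definable language.
\item The type of $b\cdot c$ can be computed from the types of $b$ and $c$.
\end{itemize}
For the last fact, note that $b\cdot c\to b'\cdot c'$ holds iff each of $b,c$ stays or makes a step $\to$, and the product of their $\tau$-values changes.

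A \emph{$(t_0,t_1)$-factorization} of an arena $H$ is a factorization $u_0u_1\ldots$ in which, as atomic blocks, $u_0$ has type $t_0$ and all later factors have type $t_1$, and these later factors begin with letters of size $\width(H)$.
Every regular arena has such a factorization for some $t_0,t_1$, with $u_1=u_2=\cdots$.
The existence of a $(t_0,t_1)$-factorization is an MSO-property of $H$.

\begin{proposition}\label{solveblock}
For a regular $(t_0,t_1)$-factorization of $H_0$, the winner of the block game depends only on $(U,t_0,t_1)$ and can be computed from this triple.
A program for a winning strategy can be computed from the factorization.
\end{proposition}
\begin{proof}
We keep the types of the blocks on a stack.
With each type we store the product of the values $\gamma(u,u)$ from the bottom up to that entry.

In step~1 of a move, the player pushes $t_1$ one or more times.
In step~2, he pops entries one at a time.
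For each he selects a pair from the third component of its type, or declares it unchanged; the last popped entry must be changed.
The control state accumulates the product of the selected $\gamma$-values and the type of the merged block.
Whether the new arena is legal is determined by the product stored in the remaining top entry, the accumulated product, and the $\gamma$-component of $t_1$.
If it is legal, the one or two new types are pushed.

All symbols pushed in step~1, except the first one of each move, are marked with the name of the player.
After an illegal step~2, symbols marked with the name of the offender are pushed forever.
Now the stack converges to an infinite word in every play.
Almost all symbols of this word are marked $P$ iff $P$ made an illegal move or never finished step~1, and in this case $P$ loses.
Otherwise the word lists the types of the stable blocks, and the winner is determined by their $\tau$-components.
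This is a regular condition on the limit word, so Lemma~\ref{pushdown} applies.

The pushdown game depends only on $(U,t_0,t_1)$.
Each move of the block game induces a legal move on types.
Conversely, each legal move on types is induced by some move on the actual blocks, which can be found by a finite search.
So a winning program transfers to the block game.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}, step from $n$ to $n+1$]
Let $\CD^{n+1}_P$ consist of $\CD^n_P$ and of all prime arenas $H$ of degree $n+1$ that have a $(t_0,t_1)$-factorization such that $P$ wins the pushdown game for $(U(H),t_0,t_1)$.
There are finitely many triples, so this family is effectively MSO-definable.
For a regular new member, compute a regular factorization as required, and apply Propositions~\ref{solveblock}, \ref{fromblock}, and~\ref{fromrestriction}.
This gives~(a).

For~(b), let $H$ be nonempty, regular, and of degree at most $n+1$.
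If $H$ is not prime, there is nothing to show.
If it is prime, then it has degree $n+1$ and itself belongs to one of the two families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strips}]
Use Lemma~\ref{force} with $n=2|Q|$.
Let $R=\Rem_\II(Q\times\NN,\emptyset)$ and $R'=\Rem_\I(R,\emptyset)$.
Player~I has no small dominion in $R'$, and since $R'\le_\II R$, neither has Player~II.
So $R'$ is empty by Proposition~\ref{core}(b).
The two programs from Lemma~\ref{force} thus win for II outside $R$ and for I on $R$.
Since $R\le_\I Q\times\NN$, the latter program also wins in the whole strip.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Extracting a sweep from long alternating chains}\label{sweeps}

We turn to Theorem~\ref{dichotomy}(b).
Let $\CF$ have infinite alternation.
Along a chain, the part at infinity changes at most $|Q|$ times.
So some section $L=\CF_U$ has arbitrarily long alternating chains.
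We show that these chains can be chosen to move a single boundary across a word.
Say that $L$ \emph{separates} two sets if it contains one of them and is disjoint from the other.

\begin{lemma}\label{sweep}
There are finite words $s,u,v$ and nonempty words $x,y_0,y_1,z$ of equal length, with $x\subseteq y_0\subseteq y_1\subseteq z$ or $x\supseteq y_0\supseteq y_1\supseteq z$, such that one of the following holds for the languages $W_i=uz^*y_ix^*v$.
\begin{enumerate}[label=(\Alph*)]
\item For some ultimately periodic $\omega$-word $\eta$, the language $L$ separates $sW_0\eta$ and $sW_1\eta$.
\item For some $i\in\{0,1\}$, the language $L$ separates $s(W_0\cup W_1)^*W_i^\omega$ and $s(W_i^*W_{1-i})^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ saturate $L$.
An alternating chain of a given length can be chosen to consist of ultimately periodic words with a common prefix length and a common period length.
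Refine it so that each step changes one position of the prefix or one position of the period, and consider the steps that change membership in $L$.
By the pigeonhole principle there are values $g,g',c$ of $h$ and arbitrarily long chains of finite words
\[
w_1\subseteq w'_1\subseteq w_2\subseteq w'_2\subseteq\cdots,\qquad h(w_j)=g,\quad h(w'_j)=g',
\]
where $w_j$ and $w'_j$ differ in a single position $p_j$.
Either all these words are prefixes, and $L$ separates the words of the forms $gc^\omega$ and $g'c^\omega$.
Or all are periods, and $L$ separates those of the forms $cg^\omega$ and $c(g')^\omega$.

Each position occurs at most $|Q|$ times among the $p_j$.
So we may assume that the $p_j$ are strictly increasing or strictly decreasing.
Suppose that they increase.
Color each triple $i<j<k$ by the pair
\[
\bigl(h(w_i[p_j,p_k)),\ h(w_k[p_i,p_j))\bigr).
\]
By Ramsey's theorem there are five indices, renamed $1,\ldots,5$, on which the color is a constant $(e,f)$.
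Splitting $[p_2,p_4)$ at $p_3$ shows that $e$ and $f$ are idempotent.
Let $x,y_0,y_1,z$ be the factors of $w_1,w_3,w'_3,w_5$ on $[p_2,p_4)$, and write $w_3=uy_0v$.
Then $h(x)=e$ and $h(z)=f$.
Moreover, $u$ ends with a factor of value $f$, and $v$ begins with a factor of value $e$.
Hence $h$ has the constant value $g$ on $W_0$ and $g'$ on $W_1$.
For decreasing $p_j$, use the mirror image of this argument and exchange the names of $x,z$ and of $y_0,y_1$.

Fix words $\hat0\in W_0$ and $\hat1\in W_1$, and extend this notation to bit strings.
If there are $s$ and $\eta$ such that exactly one of $s\hat0\eta$ and $s\hat1\eta$ is in $L$, then $\eta$ can be taken ultimately periodic, and (A) holds.
Otherwise we are in the case of periods.
Choose $s$ with $h(s)=c$, and let
\[
L'=\{\beta\in\{0,1\}^\omega\mid s\hat\beta\in L\}.
\]
This language is regular, contains exactly one of $0^\omega$ and $1^\omega$, and is invariant under changing finitely many bits.

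Let $h'$ saturate $L'$, and choose $N$ such that $h'(0^N)$ is idempotent.
Every prefix of length $kN$ with $k\geq 1$ can be replaced by $0^{kN}$, and thus by $0^N$, without affecting membership.
So $L'$ is prefix-independent as a language over the alphabet $\{0,1\}^N$.
From now on we consider only words over this alphabet, and the semigroup of their $h'$-values.

Call an idempotent $e$ accepting if the words of the form $e^\omega$ are in $L'$.
Accepting and rejecting idempotents both exist.
Idempotents that are $\mathcal J$-equivalent are conjugate, so by prefix-independence they are of the same kind.
After complementing $L$ if necessary, the idempotents of the minimal ideal are rejecting.
Let $e$ be $\mathcal J$-minimal among the accepting idempotents.

Take a word $w$ of value $e$ and a word $w'$ with value in the minimal ideal; passing to powers, let $|w|=|w'|$.
Change $w$ into $w'$ bit by bit.
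There are consecutive words $d,d'$ in this process such that $h'(wdw)$ is $\mathcal J$-equivalent to $e$ and $h'(wd'w)$ is strictly below $e$.
The first of these values has the form $eae$, so it lies in the maximal subgroup with identity $e$.

Consider an infinite product of factors $wdw$ and $wd'w$.
If almost all factors are $wdw$, then it has a suffix of the form $e^\omega$ and lies in $L'$.
Otherwise Ramsey's theorem gives a suffix of the form $(e')^\omega$ with an idempotent $e'$ strictly below $e$, and the product is not in $L'$.
Write $wdw=c_1\,i\,c_2$ and $wd'w=c_1\,(1-i)\,c_2$, where $i$ is a bit.
Replacing $u$ by $\hat c_1u$ and $v$ by $v\hat c_2$, we obtain~(B).
\end{proof}

For $\ell\ge1$, the words $uz^ay_ix^bv$ with $a+b+1=\ell$ form a chain
\begin{equation}\label{chain}
d_0\supseteq d_1\supseteq\cdots\supseteq d_{2\ell-1} \tag{$+$}
\end{equation}
whose members lie alternately in $W_0$ and $W_1$.
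Which of the two languages contains $d_0$ does not depend on $\ell$.
Considering the words $sd_m\eta$ or $sd_m^\omega$, we see that each of (A) and (B) in turn implies infinite alternation.
Both conditions are decidable for given words.
So we can search in parallel for a section and words as in Lemma~\ref{sweep}, and for a bound on the alternating chains.
This proves the last sentence of Theorem~\ref{dichotomy}.

\subsection{Simulating a counter machine}\label{simulation}

It is convenient to use \emph{enumeration games} in the sense of Lachlan~\cite{Lac70}.
Kummer~\cite{Kum06} showed that Lachlan's original class of such games is undecidable.
We need a reduction that works for every $\CF$ of infinite alternation, and we do not rely on his result.

Let $\Lambda$ be a finite set of \emph{tracks}, each owned by one of the players, with both players owning some.
In the enumeration game, the players in turn enumerate finitely many elements of $\Lambda\times\NN$ on their own tracks.
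The outcome $Z$ is the set of all enumerated elements.

In the \emph{associated game} in the Baire space, the moves of each player are assigned cyclically to his tracks.
Naming $m$ in a move assigned to $\lambda$ is called \emph{playing} $(\lambda,m)$.
The outcome $Z$ is the set of elements that are played only finitely often.
So each track of $Z$ is the complement in $\NN$ of a predicate $\Lim_\psi$.

\begin{lemma}\label{enumeration}
For a Borel set of winning outcomes, a player who wins the enumeration game also wins the associated game.
\end{lemma}
\begin{proof}
Suppose that $P$ wins the former game but not the latter.
By Borel determinacy~\cite{Mar75}, $\oP$ has a winning strategy $\sigma$ in the associated game.
We build a play of each game, with $P$ following his winning strategy in the enumeration game.
Call an extension of the current play of the associated game \emph{admissible} if it is consistent with $\sigma$ and $P$ plays no element in it that he has enumerated so far.

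Fix a list in which each element of $\Lambda\times\NN$ occurs infinitely often.
At each turn of $\oP$ in the enumeration game, first extend the associated play admissibly by one round, and take the next element $a$ of the list.
If $a$ is played in some admissible extension, pass to such an extension.
If not, and if $a$ belongs to $\oP$, let $\oP$ enumerate it.

An enumerated element is never played again, and an element that is never enumerated is played infinitely often.
So both plays have the same outcome, although they are won by different players.
\end{proof}

A \emph{head machine} has $k$ heads with positions in $\NN$, initially all $0$.
The order type of the positions determines whether the machine halts, and otherwise which single head advances by one.
Its run is thus a sequence of vectors $C_0\le C_1\le\cdots$.

The halting problem for head machines is undecidable.
To see this, group the heads into pairs called \emph{flags}.
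A flag is raised by advancing its first head, and lowered by letting the second head catch up.
For a two-counter machine, take a flag for each instruction, two flags $e,e'$ for each transition, and two flags for each counter.
The latter count increments and decrements, so a zero test compares their first heads.
The first step raises the flag of the initial instruction.
A transition from instruction $l$ to $l'$ that uses the counter flag $a$ passes through the following sets of raised flags:
\[
\{l\},\ \{l,e\},\ \{e\},\ \{e,a\},\ \{e,a,e'\},\ \{a,e'\},\ \{e'\},\ \{e',l'\},\ \{l'\}.
\]
The steps for $a$ are omitted if no counter changes.
Each intermediate set determines the next step.

\begin{proof}[Proof of Theorem~\ref{dichotomy}(b)]
Fix words as in Lemma~\ref{sweep}, and let a head machine with $k$ heads be given.
Each player gets $k$ head tracks.
Player~II also gets tracks $B$, $B'$, and $\mathit{Dead}$.

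\smallskip\noindent\emph{Segments.}
Call an outcome \emph{well-formed} if $B$ and $B'$ partition $\NN$, and $B$ is the set of first positions of intervals that partition $[|s|,\infty)$ and have lengths of the form $|uv|+\ell|x|$ with $\ell\ge2$.
These intervals are the \emph{segments}.
A segment is \emph{alive} if its first position is not in $\mathit{Dead}$.

An MSO-property of outcomes that is closed under subsets or under supersets is expressible in $\LIM$, by Proposition~\ref{positive}.
Well-formedness is expressible: it says that $B$ and $B'$ are disjoint and contain a pair of sets as described.
So is the existence of infinitely many alive segments, that is, of infinitely many positions outside $B'\cup\mathit{Dead}$.

Divide a segment into a prefix of length $|u|$, then $\ell$ \emph{cells} of length $|x|$, and a suffix of length $|v|$.
Number the cells $0,\ldots,\ell-1$, from the left or from the right, so that the words $d_{2c}$ and $d_{2c+1}$ of~\eqref{chain} have their factor $y_0$ or $y_1$ in cell $c$.
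The \emph{position} of a head track in the segment is the least $c<\ell-2$ such that the track omits the first position of cell $c$, or $\ell-2$ if there is no such $c$.
Each segment thus carries a vector $Y$ of $k$ positions for Player~I and a vector $X$ for Player~II.

\smallskip\noindent\emph{Comparisons.}
Say that a property holds \emph{typically} if, in case~(A), it holds in the first segment, and in case~(B), it holds in almost all alive segments.
Let $\kappa$ be a comparison $a\le b$ or $a>b$ between two of the $2k$ positions.
We claim that, for well-formed outcomes, ``$\kappa$ holds typically'' is expressible in $\LIM[\CF]$.

The number $m=\min(2a,2b+1)$ is monotone in $a$ and $b$, and it is even iff $a\le b$.
Assign to each segment the word $d_m$, or else to each segment the word $d_{m+1}$.
Make this choice so that the word lies in $W_i$ if $\kappa$ holds and in $W_{1-i}$ if it fails; here $i$ is as in~(B), and $i=0$ in case~(A).
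In case~(A), let $g(Z)$ be $s$, followed by the word of the first segment, followed by $\eta$.
In case~(B), let $g(Z)$ be $s$ followed by the words of all segments, where a segment that is not alive instead receives whichever of $d_{2\ell-2},d_{2\ell-1}$ lies in $W_i$.
By Lemma~\ref{sweep}, ``$\kappa$ holds typically'' is equivalent to $g(Z)\in L$, or equivalent to its negation.

The map $g$ is MSO-definable.
Well-formed outcomes $Z\subseteq Z'$ have the same segments, and they satisfy $g(Z)\supseteq g(Z')$.
So for well-formed $Z$ we have $(q,j)\in g(Z)$ iff there is a well-formed $Z'\supseteq Z$ with $(q,j)\in g(Z')$.
This formula is positive in the predicates $\Lim_\psi$, because $Z$ is their complement.
Adding the points $U\times\{\infty\}$ and applying $\CF$ proves the claim.

\smallskip\noindent\emph{The winning condition.}
Call a segment \emph{good} if $Y\not\le X$, or the machine halts at $Y$, or $X_j>Y_j$ for the head $j$ that the machine advances at $Y$.
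This depends only on the order type of the $2k$ positions.
Player~II wins iff the outcome is well-formed, infinitely many segments are alive, and for some good order type all its comparisons hold typically.
This condition is expressed by a $\LIM[\CF]$-sentence that can be computed from the machine, and it implies that some segment is good.
By Lemma~\ref{enumeration}, it remains to analyze the enumeration game.

\smallskip\noindent\emph{If the machine does not halt, then I wins.}
In each segment that II has completely laid out, he keeps his vector at $C_j$, where $j$ is largest with $C_j\le X$.
If the outcome is well-formed, then every segment ends up with $Y=C_j\le X$ and $C_{j+1}\not\le X$ for some $j$.
So no segment is good.

\smallskip\noindent\emph{If the machine halts at $C_N$, then II wins.}
She lays out one new segment with $\ell=N+2$ in each turn.
In every segment laid out, she keeps her vector at $C_{\min(j+1,N)}$, where $j\le N$ is largest with $C_j\le Y$.
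If $Y\le X$ holds in the end, then $Y=C_j$, since consecutive vectors of the run differ by one step of one head.
So all segments are good.

To make the order type uniform, she proceeds as in Friedberg's construction of a maximal set~\cite{Fri58}.
Order the finitely many possible vectors $Y$ lexicographically.
In each turn she looks, among the segments laid out, for the first alive segment whose vector $Y$ is smaller than that of some later alive segment.
If there is one, she declares it dead, together with all segments strictly between the two.

Once the first $i-1$ alive segments are stable, the $i$-th alive segment is replaced only by one with a larger vector.
This happens only finitely often, so infinitely many segments stay alive.
Their final vectors $Y$ form a non-increasing sequence, which is eventually constant.
Since $X$ is determined by $Y$, almost all alive segments have the same good order type.
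The first segment is good as well.
So II wins in both cases (A) and~(B).
\end{proof}

\section{Conclusion}

We have solved games in the Baire space for Muller conditions that speak about the whole set of recurring configurations.
The solution covers all Boolean combinations of monotone MSO-conditions.
It provides a Boolean-closed logic with effective synthesis that reaches the fourth Borel level, and no further MSO-definable Muller condition can be added to this logic.

Several questions remain open.
\begin{itemize}
\item Our algorithm alternates between formulas and automata at each degree, and we have no elementary bound on its running time. What is the complexity when the transitions and the sections of the Muller condition are given by deterministic automata?
\item The proof uses that each level of a strip has bounded size. Is there an analogue of Theorem~\ref{strips} for pushdown graphs if the condition refers to the limit points of the pairs of state and stack height?
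\item The logic $\LIM$ refers to the limit points of the input, and the automata refer to those of the run. Can one allow both at once, with a memory that is independent of the last input?
\item The strategies we construct are general programs. It would be interesting to identify a restricted model of transducer that suffices for all $\LIM$-definable games.
\end{itemize}

\end{document}
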